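\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Ex}[Lemma]{Example}
\newenvironment{Proof}{{\sc Proof.}\ }{~\rule{1ex}{1ex}\vspace{0.4truecm}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rank}{\mathop{\rm rank}}

\title{Kaplansky's Test Problems and Quasisimilarity\\ in Finite von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra. An element of $\M$ is a {\em quasi-affinity} if it is injective and has dense range. Two operators $S,T\in\M$ are {\em quasisimilar in} $\M$ if there are quasi-affinities $X,Y\in\M$ with $XS=TX$ and $YT=SY$. We write $S^{(q)}$ for the direct sum of $q$ copies of $S$, an element of $M_q(\M)$.

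Kaplansky \cite{K} proposed three problems by which to test a structure theory. For an equivalence relation $\sim$ on a class of objects with direct sums, they take the following form.

\smallskip

(I) If $S\sim T\oplus T'$ and $T\sim S\oplus S'$, is $S\sim T$?

(II) If $S\oplus S\sim T\oplus T$, is $S\sim T$?

(III) If $S\oplus C\sim T\oplus C$, with $C$ finite in a suitable sense, is $S\sim T$?

\smallskip

\noindent We prove that all three have a positive answer for quasisimilarity in every finite von Neumann algebra. No assumption is made on the operators, and they may be replaced by arbitrary families of operators. The substantial case is Problem (II).

Kadison and Singer \cite{KS} solved Problem (II) for unitary equivalence. For quasisimilarity, the test problems were studied by Bercovici \cite{B} and, for bitriangular operators, by Davidson and Herrero \cite{DH}. Inside finite von Neumann algebras, recent work has concerned similarity. Aouichaoui \cite{A}, extending results of Jiang, Ma, Shi and Zhang, proved that Problem (II) for similarity has a positive answer in a finite type I algebra if and only if the orders of its homogeneous summands are bounded. In particular, the answer is negative in $\prod_nM_n(\C)$. In type ${\rm II}_1$, Fang, Jiang, Ma and Shi \cite{FJMS} obtained a positive answer for a special class of elements of the hyperfinite factor, the injective homogeneous operators of non-zero degree. For general elements of a ${\rm II}_1$ factor, as far as we are aware, it was not known even whether similarity of $S\oplus S$ and $T\oplus T$ implies quasisimilarity of $S$ and $T$. Our methods need a finite trace, and they say nothing about properly infinite algebras.

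For matrices, Problem (II) is settled by the Krull-Schmidt theorem. That argument is not available here: an operator need not have indecomposable summands, and a quasi-affinity need not have a bounded inverse. We shall use instead the rank function given by the trace, and prove a purely algebraic theorem about subalgebras of regular rank rings.

Section~\ref{rank} contains the facts we need on linear subspaces of a rank ring. In Section~\ref{minimal}, we show that every representation of an algebra in a rank ring degenerates to a {\em minimal} one. This replaces the passage from a module of finite length to the direct sum of its composition factors.

In Section~\ref{hall}, we prove that minimal representations satisfy an analogue of Hall's marriage theorem (Theorem~\ref{defect}). From it we deduce the main algebraic result (Theorem~\ref{main}). A special case says that if a subspace $I$ of a rank ring is closed under multiplication and some matrix over $I$ is invertible, then $I$ has elements of rank arbitrarily close to $1$.

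The test problems are solved in Section~\ref{vn}, both for quasisimilarity (Theorem~\ref{test}) and for similarity in the algebra of affiliated operators (Theorem~\ref{aff}).

The last section gives two consequences for matrices. If $S^{(q)}$ and $T^{(q)}$ are similar with condition number at most $t$, then $S$ and $T$ are intertwined by a contraction whose singular values, apart from a proportion $\varepsilon$ of them, are bounded below independently of the size of the matrices (Theorem~\ref{sing}). This contains the fixed-size bound of \cite[Theorems~1.3 and~2.1]{A}. Problem (II) also has a positive answer, uniformly in the size, for approximate similarity in the rank metric (Theorem~\ref{metric}).

Throughout, $k$ is an infinite field. Algebras, subalgebras and their morphisms are unital.

\section{Subspaces of rank rings}\label{rank}

A {\em pseudo-rank function} on a von Neumann regular ring $Q$ is a map $N\colon Q\to[0,1]$ such that $N(1)=1$, $N(ab)\le\min\{N(a),N(b)\}$, and $N(e+f)=N(e)+N(f)$ for orthogonal idempotents $e,f$. It is a {\em rank function} if $N(a)>0$ for all $a\ne0$. A {\em rank algebra} is a regular $k$-algebra with a rank function. We use the letter $N$ for all rank functions.

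We recall some standard facts \cite[Chapters 1 and 16]{G}. Let $Q$ be a rank algebra. Finitely generated submodules of $Q^n_Q$ are direct summands, and they are closed under finite sums, finite intersections, kernels and images. There is an additive, isomorphism invariant function $\dim$ on finitely generated projective right $Q$-modules, positive on non-zero modules, with $\dim aQ=N(a)$. Thus the usual dimension formulas of linear algebra hold, and $M_n(Q)$ is a rank algebra for $N(X)=\frac1n\dim XQ^n$. Moreover, $N(a-b)$ is a metric on $Q$ for which the ring operations are continuous. We call $Q$ {\em complete} if this metric is complete.

If $N$ is only a pseudo-rank function, then $\ker N$ is an ideal and $Q/\ker N$ is a rank algebra. Its completion is a complete rank algebra \cite[Theorem~19.6]{G}.

\begin{Lemma}\label{line} Let $a,b$ be elements of a rank algebra $Q$. Then
\[\sum_{t\in k}\max\{0,\,N(a)-N(a+tb)\}\le1.\]
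In particular, $N(a+tb)\ge N(a)$ for all but countably many $t\in k$.
\end{Lemma}

\begin{Proof} Choose $a'$ with $aa'a=a$, and set $g=a'a$ and $d=ga'bg$. Then $g$ is idempotent, $N(g)=N(a)$ and $ga'(a+tb)g=g+td$. Let $E_t$ be the kernel of left multiplication by $g+td$ on $gQ$. We get
\[N(a+tb)\ge N(g+td)=N(a)-\dim E_t.\]
Now $E_0=0$, and $d$ acts on $E_t$ as the scalar $-t^{-1}$ if $t\neq0$. Hence the sum of the $E_t$ is direct, and $\sum_t\dim E_t\le1$.
\end{Proof}

For a $k$-subspace $B$ of a rank algebra, set
\[r(B)=\sup\{\,N(b)\mid b\in B\,\}.\]
The next two results adapt to rank algebras an argument of Flanders \cite{F} on spaces of matrices of bounded rank; see also \cite{FR}. Here the supremum need not be attained, so the argument has to be iterated.

\begin{Lemma}\label{corner} Let $B$ be a subspace of a rank algebra $Q$. Let $u\in B$ and $u'\in Q$ satisfy $uu'u=u$. Then
\[N(u)+r\big((1-uu')B(1-u'u)\big)\le r(B).\]
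\end{Lemma}

\begin{Proof} Let $h\in B$, and set $g=u'u$ and $v=u+h(1-g)$. For every non-zero $t\in k$,
\[(u+th)\big(g+t^{-1}(1-g)\big)=v+thg,\]
so that $N(v+thg)\le r(B)$. As $k$ is infinite, Lemma~\ref{line} gives $N(v)\le r(B)$. From $vg=u$ and $v(1-g)=h(1-g)$ we obtain
\[vQ=uQ+h(1-g)Q=uQ\oplus(1-uu')h(1-g)Q.\]
Therefore $N(v)=N(u)+N((1-uu')h(1-g))$.
\end{Proof}

\begin{Prop}\label{compress} Let $B$ be a subspace of a complete rank algebra $Q$. There exist $c,p\in Q$ such that $cBp=0$, $N(1-c)\le r(B)$ and $N(1-p)\le r(B)$.
\end{Prop}

\begin{Proof} Set $c_0=p_0=1$. Given $c_n$ and $p_n$, let $B_n=c_nBp_n$. Choose $u_n\in B_n$ with $N(u_n)\ge r(B_n)/2$ and $u_n'\in Q$ with $u_nu_n'u_n=u_n$, and set
\[c_{n+1}=(1-u_nu_n')c_n,\qquad p_{n+1}=p_n(1-u_n'u_n).\]
By Lemma~\ref{corner}, $r(B_{n+1})\le r(B_n)-N(u_n)$. Hence $r(B_n)\to0$ and $\sum_nN(u_n)\le r(B)$. Both $N(c_{n+1}-c_n)$ and $N(p_{n+1}-p_n)$ are at most $N(u_n)$. Thus the sequences $(c_n)$ and $(p_n)$ converge, and their limits have the required properties.
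\end{Proof}

We shall also need the following well-known consequence of completeness.

\begin{Lemma}\label{closure} In a complete rank algebra $Q$, the closure of a right ideal is a principal right ideal.
\end{Lemma}

\begin{Proof} Let $A$ be a right ideal. Choose principal right ideals $A_1\subseteq A_2\subseteq\dots\subseteq A$ with $\dim A_n\to r(A)$. We can choose idempotent generators $w_n$ of $A_n$ with $w_nw_{n+1}=w_{n+1}w_n=w_n$. Then $N(w_{n+1}-w_n)=\dim A_{n+1}-\dim A_n$, so $(w_n)$ converges to an idempotent $w\in\overline A$. For $a\in A$,
\[N((1-w_n)a)=\dim(aQ+A_n)-\dim A_n\le r(A)-\dim A_n,\]
whence $a=wa$. Thus $A\subseteq wQ\subseteq\overline A$, and $wQ$ is closed.
\end{Proof}

\section{Minimal representations}\label{minimal}

A ring morphism is {\em local} if it sends non-units to non-units \cite{CD}. Facchini and Herbera \cite[Theorem~5.3]{FH} study endomorphism rings through local morphisms built from the maps induced on the two ends of a short exact sequence. We need this technique for the sequence $0\to W\to Q\to Q/W\to0$, together with a formula for the rank that is lost in passing to the two ends.

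\begin{Lemma}\label{local} Let $Q$ be a rank algebra, $w\in Q$ an idempotent, $W=wQ$ and $Q_W=\{\,x\in Q\mid xW\subseteq W\,\}$. Then:

\noindent\emph{(1)} The inclusion $M_n(Q_W)\to M_n(Q)$ is local for every $n\ge1$.

\noindent\emph{(2)} The map $\pi\colon Q_W\to Q$, $\pi(x)=wxw+(1-w)x(1-w)$, is an algebra morphism.

\noindent\emph{(3)} $N(x)-N(\pi(x))=\dim(xQ\cap W)-\dim xW\ge0$ for every $x\in Q_W$.
\end{Lemma}

\begin{Proof} (1) Let $X\in M_n(Q_W)$ be invertible in $M_n(Q)$. Then $XW^n$ is a submodule of $W^n$ of the same dimension. Hence $XW^n=W^n$, and $X^{-1}\in M_n(Q_W)$.

(2) This holds because $(1-w)xw=0$ for all $x\in Q_W$.

(3) We have $wxw=xw$ and $(1-w)x(1-w)=(1-w)x$, so that
\[N(\pi(x))=N(xw)+N((1-w)x)=\dim xW+\dim xQ-\dim(xQ\cap W).\]
Finally, $xW\subseteq xQ\cap W$.
\end{Proof}

Let $R$ be a $k$-algebra. By a {\em representation} of $R$ we mean an algebra morphism $\varphi\colon R\to Q$ into a complete rank algebra. A principal right ideal $W$ of $Q$ is {\em invariant} if $\varphi(R)W\subseteq W$. A representation $\psi\colon R\to Q'$ is a {\em degeneration} of $\varphi$ if the following two conditions hold:

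\smallskip

(a) $N(\psi(x))\le N(\varphi(x))$ for every $x\in R$;

(b) every square matrix over $R$ whose image under $\varphi$ is invertible has an invertible image under $\psi$.

\smallskip

\noindent This relation is reflexive and transitive. We say that $\psi$ is {\em minimal} if $N\circ\chi=N\circ\psi$ for every degeneration $\chi$ of $\psi$.

\begin{Prop}\label{exists} Every representation has a minimal degeneration.
\end{Prop}

\begin{Proof} Fix a representation $\varphi$ of $R$. Let $\mathcal S\subseteq[0,1]^R$ be the set of all functions $N\circ\psi$ with $\psi$ a degeneration of $\varphi$, ordered pointwise. By transitivity, it suffices to show that $\mathcal S$ has a minimal element.

Let $\mathcal C$ be a non-empty chain in $\mathcal S$. For each $\rho\in\mathcal C$, choose a degeneration $\psi_\rho\colon R\to Q_\rho$ of $\varphi$ with $N\circ\psi_\rho=\rho$. Let $\omega$ be an ultrafilter on $\mathcal C$ containing all the sets $\{\,\rho\in\mathcal C\mid\rho\le\rho_0\,\}$, $\rho_0\in\mathcal C$. Then $(a_\rho)\mapsto\lim_\omega N(a_\rho)$ is a pseudo-rank function on the regular algebra $\prod_\rho Q_\rho$. Factoring out its kernel and completing, we obtain a complete rank algebra $Q'$ and a representation
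\[\psi\colon R\to\prod_\rho Q_\rho\to Q'\]
with $N(\psi(x))=\inf_{\rho\in\mathcal C}\rho(x)$. A matrix inverted by $\varphi$ is inverted by every $\psi_\rho$. It therefore becomes invertible over the product, and hence over $Q'$. Thus $N\circ\psi$ is a lower bound for $\mathcal C$ in $\mathcal S$, and Zorn's Lemma applies.
\end{Proof}

The only property of minimal representations that we shall use is the following weak form of semisimplicity.

\begin{Prop}\label{pure} Let $\psi\colon R\to Q$ be a minimal representation and $W$ an invariant principal right ideal. Then $uQ\cap W=uW$ for every $u\in\psi(R)$.
\end{Prop}

\begin{Proof} In the notation of Lemma~\ref{local}, $\psi(R)\subseteq Q_W$, so $\pi\circ\psi$ is a representation. It satisfies condition (a), relative to $\psi$, by Lemma~\ref{local}(3). If the image under $\psi$ of a matrix is invertible over $Q$, then it is invertible over $Q_W$ by Lemma~\ref{local}(1), and it remains invertible after applying $\pi$. Thus $\pi\circ\psi$ is a degeneration of $\psi$. By minimality, $N(\pi(u))=N(u)$, and Lemma~\ref{local}(3) gives the conclusion.
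\end{Proof}

\section{Elements of almost maximal rank}\label{hall}

The next theorem has the shape of the deficiency form of Hall's marriage theorem. The idempotents $e$ and $f$ correspond to the two sides of a bipartite graph, and the elements of $fRe$ to matchings.

\begin{Th}\label{defect} Let $\psi\colon R\to Q$ be a minimal representation, and let $e,f\in\psi(R)$ be idempotents. Then
\[N(e)-r(f\psi(R)e)=\sup_W\,(\dim eW-\dim fW),\]
where $W$ ranges over the invariant principal right ideals of $Q$.
\end{Th}

\begin{Proof} Set $B=f\psi(R)e$ and $\delta=N(e)-r(B)$. If $W$ is invariant, every $b\in B$ maps $eW$ into $fW$. The kernel of $b$ on $eQ$ thus has dimension at least $\dim eW-\dim fW$. This proves that $\delta$ is at least the supremum.

For the other inequality, fix $\eta>0$ and choose $u\in B$ with $N(u)\ge r(B)-\eta$.

\smallskip

{\em Step 1. There are principal right ideals $K\subseteq eQ$ and $Z$ such that
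\[uK=0,\qquad uQ+BK\subseteq Z,\qquad\dim K\ge\delta-\eta,\qquad\dim Z\le N(u)+\eta.\]}

Choose $u'\in eQf$ with $uu'u=u$. The idempotent $g=u'u$ lies in $eQe$, and $N(e-g)=N(e)-N(u)\ge\delta$. By Lemma~\ref{corner}, $r((1-uu')B(1-g))\le\eta$. Proposition~\ref{compress} yields $c,p\in Q$ with
\[c(1-uu')B(1-g)p=0,\qquad N(1-c)\le\eta,\qquad N(1-p)\le\eta.\]
Set $K=(e-g)pQ$ and $Z=\{\,z\in Q\mid c(1-uu')z=0\,\}$. Clearly $K\subseteq eQ$, $uK=0$ and $uQ\subseteq Z$. Since $b(e-g)=b(1-g)$ for $b\in B$, we also have $BK\subseteq Z$. Finally,
\[\dim K\ge N(e-g)-N(1-p)\ge\delta-\eta\]
and
\[\dim Z=1-N(c(1-uu'))\le1-N(1-uu')+N(1-c)\le N(u)+\eta.\]

\smallskip

{\em Step 2. There is an invariant principal right ideal $W$ with $K\subseteq eW$ and $fW\subseteq Z$.}

Let $W$ be the closure of $\sum_{x\in R}\psi(x)K$. It is principal by Lemma~\ref{closure} and invariant by continuity, and $K=eK\subseteq eW$. For each $x\in R$, we have $f\psi(x)K=f\psi(x)eK\subseteq BK\subseteq Z$. As $Z$ is a closed right ideal, it follows that $fW\subseteq Z$.

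\smallskip

{\em Step 3. For this $W$, one has $\dim eW-\dim fW\ge\delta-2\eta$.}

Both $uQ$ and $fW$ are contained in $Z$, so that
\[\dim(uQ\cap fW)\ge N(u)+\dim fW-\dim Z\ge\dim fW-\eta.\]
On the other hand, $fW\subseteq W$, and Proposition~\ref{pure} gives
\[uQ\cap fW\subseteq uQ\cap W=uW=u(eW).\]
Since $u$ annihilates the submodule $K$ of $eW$,
\[\dim(uQ\cap fW)\le\dim eW-\dim K\le\dim eW-\delta+\eta.\]
The two estimates prove Step 3. As $\eta$ was arbitrary, the Theorem follows.
\end{Proof}

We can now prove the main algebraic result. Neither completeness nor minimality appears in its statement.

\begin{Th}\label{main} Let $R$ be a subalgebra of a rank algebra $Q$, and let $e,f\in R$ be idempotents. Assume that, for some $q\ge1$, there are matrices $U\in M_q(fRe)$ and $V\in M_q(eRf)$ such that $VU$ is invertible in $M_q(eQe)$. Then $r(fRe)=N(e)$.
\end{Th}

\begin{Proof} By Proposition~\ref{exists}, the embedding of $R$ in the completion of $Q$ has a minimal degeneration $\psi\colon R\to Q'$. The matrix $A=VU+(1-e)I_q\in M_q(R)$ is invertible over $Q$, so $\psi(A)$ is invertible over $Q'$.

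Let $W$ be an invariant principal right ideal of $Q'$. The matrix $\psi(U)$ maps $(\psi(e)W)^q$ into $(\psi(f)W)^q$. This map is injective, because $\psi(V)\psi(U)$ agrees with $\psi(A)$ on $(\psi(e)W)^q$. Comparing dimensions and dividing by $q$, we get $\dim\psi(e)W\le\dim\psi(f)W$. Theorem~\ref{defect} now shows that $r(\psi(fRe))\ge N(\psi(e))$. Since $\psi$ does not increase ranks,
\[r(fRe)\ge N(\psi(e))=1-N(\psi(1-e))\ge1-N(1-e)=N(e).\]
The opposite inequality is trivial.
\end{Proof}

\begin{Cor}\label{nonunital} Let $I$ be a subspace of a rank algebra $Q$ that is closed under multiplication. If some matrix in $M_q(I)$ is invertible in $M_q(Q)$, then $r(I)=1$.
\end{Cor}

\begin{Proof} Apply Theorem~\ref{main} to the subalgebra $\begin{pmatrix}k+I&I\\I&k+I\end{pmatrix}$ of $M_2(Q)$ and its two diagonal matrix units. The given matrix provides both $U$ and $V$.
\end{Proof}

The classical example of a singular space of matrices with full noncommutative rank (see \cite{FR}) shows that the multiplicative hypotheses cannot be dropped.

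\begin{Ex}{\rm Let $B\subseteq M_3(\C)$ be the space of skew-symmetric matrices, so that $r(B)=2/3$. It has a basis $A_1,A_2,A_3$ with $\sum_jA_j^2=-2$ and with $[A_1,A_2]=A_3$ and its cyclic permutations. The matrix
\[U=\begin{pmatrix}A_3&A_1-iA_2\\A_1+iA_2&-A_3\end{pmatrix}\in M_2(B)\]
satisfies $U^2=iU-2$, so it is invertible. Hence Corollary~\ref{nonunital} fails for arbitrary subspaces. The subalgebra $\begin{pmatrix}\C&0\\B&\C\end{pmatrix}$ of $M_6(\C)$ shows that in Theorem~\ref{main} it is not enough to have $V\in M_q(eQf)$.}
\end{Ex}

\section{Finite von Neumann algebras}\label{vn}

Let $\M$ be a finite von Neumann algebra on a Hilbert space $H$, and let $\U(\M)$ be the algebra of closed densely defined operators affiliated with $\M$. It is a regular $\C$-algebra, its units are its injective elements, and $M_n(\U(\M))=\U(M_n(\M))$ \cite[Chapter~8]{L}.

Suppose that $\M$ has a faithful normal tracial state $\tau$. The support projection and the range projection of $x\in\U(\M)$ have the same trace $N(x)$, and this makes $\U(\M)$ a rank algebra. For the measure topology, $\U(\M)$ is a completely metrizable topological algebra \cite{N}. The function $N$ is lower semicontinuous in measure, and therefore also in norm on $\M$. Indeed, for $s>0$ one has $N(x)>s$ if and only if the generalized singular number $\mu_s(x)$ is positive, and $\mu_s$ is lower semicontinuous in measure \cite[Lemma~3.4]{FK}.

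\begin{Lemma}\label{baire} Assume that $\M$ has a faithful normal tracial state. Let $B$ be a norm closed subspace of $\M$, or a subspace of $\U(\M)$ closed in measure. Then $\{\,b\in B\mid N(b)=r(B)\,\}$ is a dense $G_\delta$ subset of $B$ in the corresponding topology.
\end{Lemma}

\begin{Proof} For $s<r(B)$, the set $O_s=\{\,b\in B\mid N(b)>s\,\}$ is open and non-empty. Let $a\in O_s$ and $b\in B$. By Lemma~\ref{line}, $b+t^{-1}a\in O_s$ for all but countably many $t\in\C$. Letting $t\to\infty$, we see that $O_s$ is dense. The Baire category theorem applies to the sets $O_s$ with $s$ rational.
\end{Proof}

Fix an index set $\Lambda$. A {\em family} $S$ over $\M$ consists of a projection $p_S$ in some $M_n(\M)$ and operators $S_\lambda\in p_SM_n(\M)p_S$, $\lambda\in\Lambda$. Direct sums of families are defined in the obvious way. An {\em intertwiner} $X\colon S\to T$ is a rectangular matrix over $\M$ such that $X=p_TXp_S$ and $XS_\lambda=T_\lambda X$ for all $\lambda$. It is a {\em quasi-affinity} if it maps the range of $p_S$ injectively onto a dense subspace of the range of $p_T$. We write $S\sim T$ if there are quasi-affinities $S\to T$ and $T\to S$. When $\Lambda$ has one element and $p_S=p_T=1\in\M$, this is quasisimilarity in $\M$.

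\begin{Th}\label{test} Let $S,T,S',T',C$ be families over a finite von Neumann algebra $\M$.

\noindent\emph{(1)} If $S\sim T\oplus T'$ and $T\sim S\oplus S'$, then $S\sim T$.

\noindent\emph{(2)} If $S^{(q)}\sim T^{(q)}$ for some $q\ge1$, then $S\sim T$.

\noindent\emph{(3)} If $S\oplus C\sim T\oplus C$, then $S\sim T$.
\end{Th}

\begin{Proof} In each part, we replace $\M$ by a corner of a matrix algebra over $\M$, so that the projections of the families involved become orthogonal projections in $\M$ with sum $1$. A finite von Neumann algebra is a direct product of algebras with faithful normal tracial states. The hypotheses pass to each of these direct factors. Conversely, quasi-affinities in the direct factors can be scaled to be contractions, and then their direct sum is a quasi-affinity. We may thus assume that $\M$ has a faithful normal tracial state $\tau$. Set $Q=\U(\M)$. An intertwiner $X\colon S\to T$ is now a quasi-affinity if and only if $N(X)=\tau(p_S)=\tau(p_T)$.

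(1) We have $\tau(p_S)=\tau(p_T)+\tau(p_{T'})$ and $\tau(p_T)=\tau(p_S)+\tau(p_{S'})$. Hence $p_{T'}=0$, and $S\sim T$.

(2) Let $R$ be the algebra of all elements of $\M$ that commute with $S_\lambda+T_\lambda$ for every $\lambda$. It contains $e=p_S$ and $f=p_T$. The intertwiners $S\to T$ form the norm closed subspace $fRe$, and the intertwiners $T\to S$ form $eRf$. The given quasi-affinities are therefore matrices $U\in M_q(fRe)$ and $V\in M_q(eRf)$, and their existence implies that $\tau(e)=\tau(f)$.

The operator $VU$ is injective on $(eH)^q$, so it is invertible in $M_q(eQe)$. By Theorem~\ref{main}, $r(fRe)=\tau(e)$. By Lemma~\ref{baire}, there is $X\in fRe$ with $N(X)=\tau(e)=\tau(f)$, that is, a quasi-affinity $S\to T$. By symmetry, there is also a quasi-affinity $T\to S$.

(3) We perturb by a generic scalar, as is usual for algebras over uncountable fields (cf.~\cite{GM}). Let $X\colon S\oplus C\to T\oplus C$ be a quasi-affinity, so that $\tau(p_S)=\tau(p_T)$. Its components
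\[a=p_TXp_S,\qquad b=p_TXp_C,\qquad c=p_CXp_S,\qquad d=p_CXp_C\]
are intertwiners. By Lemma~\ref{line}, there is $t\in\C$ with $|t|>\|d\|$ and $N(X+tp_C)\ge N(X)$. Then left multiplication by $X+tp_C$ is injective on $(p_S+p_C)Q$, and $d+tp_C$ has an inverse $d'$ in $p_C\M p_C$. The element
\[Y=a-bd'c=(X+tp_C)(p_S-d'c)\]
is an intertwiner $S\to T$. Since $p_S(p_S-d'c)=p_S$, we have $N(Y)=N(p_S-d'c)\ge\tau(p_S)$. Thus $Y$ is a quasi-affinity, and we conclude by symmetry.
\end{Proof}

One can also allow the operators $S_\lambda$ and the intertwiners to be matrices over $\U(\M)$. Quasi-affinities are then invertible, and $\sim$ becomes simultaneous similarity over $\U(\M)$.

\begin{Th}\label{aff} Let $\M$ be a finite von Neumann algebra. The three statements of Theorem~\ref{test} hold for families of affiliated operators and similarity over $\U(\M)$.
\end{Th}

\begin{Proof} We indicate the changes in the previous proof. The reduction to a faithful trace uses $\U(\prod_i\M_i)=\prod_i\U(\M_i)$. In (2), let $R$ be the commutant of the $S_\lambda+T_\lambda$ in $Q$. Then $fRe$ is closed in measure, and Lemma~\ref{baire} still applies. In (3), Lemma~\ref{line} gives $N(p_C+t^{-1}d)=N(p_C)$ for all but countably many $t$. We can therefore choose $t$ such that $d+tp_C$ is invertible in $p_CQp_C$ and $N(X+tp_C)\ge N(X)$.
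\end{Proof}

\section{Estimates independent of the size}\label{size}

Let $S,T\in M_n(\C)$ be such that $S^{(q)}$ and $T^{(q)}$ are similar by a matrix of condition number at most $t$. Aouichaoui proved that $S$ and $T$ are then similar with a condition number bounded in terms of $n$, $q$ and $t$. He also proved that the dependence on $n$ cannot be removed \cite[\S1]{A}. We show that it disappears once an arbitrarily small proportion of the singular values is discarded.

\begin{Th}\label{sing} For all $q\ge1$, $t\ge1$ and $\varepsilon>0$ there exists $c>0$ with the following property. Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $S,T$ be families with $p_S=p_T=1\in\M$. Assume that there is an invertible intertwiner $X\colon S^{(q)}\to T^{(q)}$ in $M_q(\M)$ with $\|X\|\,\|X^{-1}\|\le t$. Then there is a quasi-affinity $Y\colon S\to T$ such that
\[\|Y\|\le1\qquad\mbox{and}\qquad\tau\big(1_{[0,c]}(|Y|)\big)<\varepsilon.\]
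\end{Th}

\begin{Proof} Let $\mathcal A$ be the universal unital $C^*$-algebra generated by the entries of two mutually inverse $q\times q$ matrices $(x_{ij})$ and $(y_{ij})$ of norm at most $\sqrt t$. Let $P\subseteq\mathcal A$ be the span of the products in which letters $x_{ij}$ and letters $y_{ij}$ alternate, beginning and ending with a letter $x_{ij}$. For $c>0$, set $h_c(s)=\min\{1,\max\{0,s/c-1\}\}$. As $c$ decreases to $0$, the functions $h_c$ increase to the characteristic function of $(0,\infty)$.

Let $\sigma$ be a tracial state on $\mathcal A$. Its GNS representation $\pi_\sigma$ generates a von Neumann algebra $\M_\sigma$, on which $\sigma$ induces a faithful normal tracial state. Let $R$ be the subalgebra of $M_2(\U(\M_\sigma))$ generated by the matrix units $e=E_{11}$ and $f=E_{22}$ and the elements $\pi_\sigma(x_{ij})E_{21}$ and $\pi_\sigma(y_{ij})E_{12}$. Then $fRe=\pi_\sigma(P)E_{21}$. The last two sets of generators are the entries of matrices $U$ and $V$ with $VU=eI_q$. By Theorem~\ref{main}, there is $a\in P$ with $N(\pi_\sigma(a))>1-\varepsilon$, and we may assume that $\|a\|<1$. For $c$ small enough, $\sigma(h_c(|a|))>1-\varepsilon$.

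Thus the weak$^*$ open sets
\[\{\,\sigma\mid\sigma(h_c(|a|))>1-\varepsilon\,\},\qquad a\in P,\ \|a\|<1,\ c>0,\]
cover the compact space of tracial states of $\mathcal A$. Take a finite subcover, and let $c$ be the least of the constants occurring in it. This number depends only on $q$, $t$ and $\varepsilon$.

Now let $\M,S,T,X$ be as in the statement, with $X$ scaled so that $\|X\|=\|X^{-1}\|$. There is a $*$-morphism $\theta\colon\mathcal A\to\M$ taking $(x_{ij})$ to $X$ and $(y_{ij})$ to $X^{-1}$. The entries of $X$ are intertwiners $S\to T$ and those of $X^{-1}$ are intertwiners $T\to S$, so $\theta(P)$ consists of intertwiners $S\to T$. Considering the tracial state $\tau\circ\theta$, we find an intertwiner $Y\in\theta(P)$ with $\|Y\|<1$ and $\tau(h_c(|Y|))>1-\varepsilon$. Both conditions are open in norm. By Theorem~\ref{test}(2) and Lemma~\ref{baire}, they are also satisfied by a quasi-affinity. To conclude, note that $1_{[0,c]}\le1-h_c$.
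\end{Proof}

For $\M=M_n(\C)$, the Theorem gives an invertible contraction that intertwines $S$ and $T$ and has fewer than $\varepsilon n$ singular values in $[0,c]$. The choice $\varepsilon=1/n$ recovers \cite[Theorems~1.3 and~2.1]{A}.

Our last result involves no norms. For $m$-tuples $S,T$ of $n\times n$ matrices over $k$, set
\[d(S,T)=\frac1n\,\min_{G\in GL_n(k)}\ \max_{1\le i\le m}\rank(GS_i-T_iG).\]

\begin{Th}\label{metric} For all $q,m\ge1$ and $\varepsilon>0$ there exists $\delta>0$ such that, for every infinite field $k$, every $n\ge1$ and all $S,T\in M_n(k)^m$,
\[d(S^{(q)},T^{(q)})<\delta\quad\mbox{implies}\quad d(S,T)<\varepsilon.\]
\end{Th}

\begin{Proof} Otherwise there are infinite fields $k_j$ and tuples $S_j,T_j\in M_{n_j}(k_j)^m$ with $d(S_j^{(q)},T_j^{(q)})\to0$ and $d(S_j,T_j)\ge\varepsilon$. Let $\omega$ be a non-principal ultrafilter on the positive integers. Let $Q$ be the quotient of $\prod_jM_{n_j}(k_j)$ by the kernel of the pseudo-rank function $(a_j)\mapsto\lim_\omega\rank(a_j)/n_j$. It is a rank algebra over the ultraproduct of the fields $k_j$, which is infinite.

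Let $(s_1,\dots,s_m)$ and $(t_1,\dots,t_m)$ be the tuples in $Q$ defined by the sequences $(S_j)$ and $(T_j)$. By assumption, there is $X\in GL_q(Q)$ with $Xs_i^{(q)}=t_i^{(q)}X$ for all $i$. Apply Theorem~\ref{main} to the commutant of the elements $s_i\oplus t_i$ in $M_2(Q)$, with $U$ and $V$ given by $X$ and $X^{-1}$. We obtain $y\in Q$ with $ys_i=t_iy$ for all $i$ and $N(y)>1-\varepsilon/2$.

Represent $y$ by a sequence $(Y_j)$, and choose $G_j\in GL_{n_j}(k_j)$ with $\rank(G_j-Y_j)=n_j-\rank Y_j$. The class $g\in Q$ of $(G_j)$ satisfies
\[N(gs_i-t_ig)\le2N(g-y)<\varepsilon\qquad(i=1,\dots,m).\]
Hence $d(S_j,T_j)<\varepsilon$ for some $j$, a contradiction.
\end{Proof}

\end{document}
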